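\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\r{\mathcal R}
\def\dist{\operatorname{dist}}
\def\Id{\operatorname{Id}}
\def\e{\epsilon}
\def\a{\alpha}
\def\g{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\ch{C^{1+\text{H\"older}}}

\begin{document}

\title[Periodic approximation of Lyapunov exponents]
{A short proof of periodic approximation of Lyapunov exponents over
non-uniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a hyperbolic ergodic measure of a $\ch$ diffeomorphism of a compact manifold.
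Kalinin and Sadovskaya proved that all Lyapunov exponents of a H\"older matrix cocycle with
respect to $\mu$ are approximated by its exponents at hyperbolic periodic points. For cocycles
of invertible operators on a Banach space, they approximated the upper and lower exponents
by norms of periodic products. We give short proofs of both theorems. The first comes from a
maximum principle for the norm of a vector along a periodic orbit. The second comes from one
telescoping sum over the middle part of the orbit. Neither proof uses Lyapunov norms,
invariant cones, exterior powers, or the Karlsson--Margulis lemma.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Katok's closing lemma \cite{Kt} supplies hyperbolic periodic orbits that follow long typical
trajectories of a hyperbolic measure. Lyapunov exponents are not continuous functions of the
measure, so a separate argument is needed to show that such orbits have almost the same
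exponents. Wang and Sun \cite{WS} gave one for the derivative cocycle. H\"older matrix
cocycles over uniformly hyperbolic systems were treated by Kalinin \cite{K} and by Dai \cite{D}.
Versions for Banach and semi-invertible cocycles appear in \cite{GG,KS16,B,BD}, and
approximation by horseshoes in \cite{ZC}. Bochi \cite{Bo} showed that continuity of the
cocycle alone is not enough.

Kalinin and Sadovskaya \cite{KS17} proved two approximation theorems for H\"older cocycles
over an arbitrary hyperbolic ergodic measure. The purpose of this paper is to give simpler
proofs of both, under the same hypotheses.

Throughout, $f$ is a diffeomorphism of a compact Riemannian manifold $X$, and $\mu$ is an
ergodic $f$-invariant Borel probability measure. We write $x_i=f^ix$ for $i\in\Z$, and likewise
for other points. For a Banach space $V$, the group of bounded invertible operators on $V$
is denoted by $GL(V)$.

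\begin{definition}
A map $x\mapsto\A_x$ from $X$ to $GL(V)$ generates the {\em cocycle} $\A$ over $f$ given by
$$
\A^0_x=\Id,\qquad \A^n_x=\A_{x_{n-1}}\cdots\A_{x_1}\A_x,\qquad
\A^{-n}_x=(\A^n_{x_{-n}})^{-1},\qquad n\in\N.
$$
The cocycle is {\em $\a$-H\"older}, $0<\a\le1$, if $x\mapsto \A_x$ and $x\mapsto(\A_x)^{-1}$
are $\a$-H\"older in the operator norm.
\end{definition}

For $V=\R^d$ we need the following form of the theorem of Oseledets.
\vskip.2cm

\noindent{\bf Multiplicative Ergodic Theorem.} \cite{O,BP}
{\it For a continuous $GL(d,\R)$-valued cocycle $\A$ there are numbers $\la_1\le\dots\le\la_d$
and a set $\La$ of full measure with the following property. For each $x\in\La$ there is a
basis $e_1,\dots,e_d$ of $\R^d$ such that}
\begin{equation}\label{MET}
\lim_{n\to\pm\infty}\frac{\log\|\A^n_xe_l\|}n=\la_l\quad(1\le l\le d),\qquad
\lim_{n\to\pm\infty}\frac{\log|\det\A^n_x|}n=\sum_{l=1}^d\la_l.
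\end{equation}

\begin{definition}
The $\la_l$ are the {\em Lyapunov exponents} of $\A$ with respect to $\mu$. The exponents
$\la^{(p)}_1\le\dots\le\la^{(p)}_d$ at a point $p=f^kp$ are the numbers $k^{-1}\log|\rho|$, where
$\rho$ runs over the eigenvalues of $\A^k_p$ with algebraic multiplicity. The measure $\mu$,
or the point $p$, is {\em hyperbolic} if the corresponding exponents of $Df$ are all non-zero.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{KS17}}]\label{fin}
Suppose that $f$ is $\ch$, that $\mu$ is hyperbolic, and that $\A$ is a H\"older
$GL(d,\R)$-valued cocycle over $f$. Given $\e>0$, one can find a hyperbolic periodic
point $p$ with
$$
|\la_l-\la_l^{(p)}|<\e\quad\text{for }l=1,\dots,d.
$$
\end{theorem}

For a general $V$, Kingman's subadditive ergodic theorem shows that the limits
$$
\la_+=\lim_{n\to\infty}n^{-1}\log\|\A^n_x\|,\qquad
\la_-=\lim_{n\to\infty}n^{-1}\log\|(\A^n_x)^{-1}\|^{-1}
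$$
exist and are constant almost everywhere. They are the {\em upper} and {\em lower}
exponents of $\A$. In infinite dimension they need not be approximated by exponents of
periodic orbits \cite[Proposition 1.5]{KS16}, and the correct statement involves norms.

\begin{theorem}[{\cite[Theorem 1.5]{KS17}}]\label{inf}
Suppose that $f$ is $\ch$, that $\mu$ is hyperbolic, and that $\A$ is a H\"older
$GL(V)$-valued cocycle over $f$. Given $\e>0$, there are arbitrarily large $k$ and hyperbolic
periodic points $p=f^kp$ with
$$
\left|\la_+-k^{-1}\log\|\A^k_p\|\right|<\e\quad\text{and}\quad
\left|\la_--k^{-1}\log\|(\A^k_p)^{-1}\|^{-1}\right|<\e.
$$
\end{theorem}

The proof of Theorem \ref{fin} in \cite{KS17} follows \cite{K}. It builds a tempered Lyapunov
norm, restricts to a Luzin set where this norm and the Oseledets splitting are continuous,
constructs invariant cones, and passes to exterior powers. Lyapunov norms and cones also
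underlie \cite{B,BD,ZC}. Backes, Lemos and Rocha \cite{BLR} recently found a more direct
argument, by graph transforms, for cocycles with invariant holonomies. A general H\"older
cocycle need not have these.

Our argument uses only the original norm. Rescale the cocycle so that zero is not an exponent.
Along a typical orbit, every vector then grows by a definite factor, forward or backward,
within a short time. The time is so short that the crudest H\"older estimate carries this
property over to the periodic orbit. Hence the norm of a stable vector at the periodic point
can peak only near time zero. A dimension count then compares the numbers of negative
exponents, and varying the scaling locates every exponent. The two-sided growth condition
and the dimension count are borrowed from the uniform theory of Ma\~n\'e \cite{M} and
Sacker and Sell \cite{SS}. The diagonal form in Lemma \ref{growth} is the classical
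description of Lyapunov regular systems, see \cite{BVGN}.

The proof of Theorem \ref{inf} in \cite{KS17} uses a Banach space Lyapunov norm, the good
times of Karlsson and Margulis \cite{KM}, and a lemma matching these with return times.
We keep the telescoping sum of \cite{KS16,KS17}, and the device of discarding a short final
piece of the orbit; those papers build in turn on \cite{GG}. We discard a short initial piece
as well. All remaining errors are then exponentially small in the period, so that the standard
upper bound for subadditive cocycles is all one needs.

Apart from the ergodic theorems of Poincar\'e, Birkhoff, Kingman and Oseledets, the only
result we quote is Katok's closing lemma, which concerns the base map alone.

\begin{remark}\label{ext}
As in \cite{KS17}, one periodic point can serve finitely many cocycles in both theorems at once,
and $X\times V$ can be replaced by a H\"older vector bundle. See the end of Section \ref{Sinf}.
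\end{remark}

\section{Preliminaries}

From now on $f$ is $\ch$, $\mu$ is hyperbolic, and $\A$ is $\a$-H\"older.

\subsection{A crude H\"older estimate}
For $y,z\in X$ and $n\in\N$ we have the telescoping identity
\begin{equation}\label{tel}
\A^n_y-\A^n_z=\sum_{t=0}^{n-1}\A^{n-t-1}_{y_{t+1}}\,(\A_{y_t}-\A_{z_t})\,\A^t_z .
\end{equation}
Let $B\ge1$ bound the norms $\|\A_y\|$, the H\"older constant of $y\mapsto\A_y$, and the
Lipschitz constant of $f$. Then each term has norm at most $B^{2n}\dist(y,z)^\a$. The same
reasoning applies to $\A^{-n}$, which is a H\"older cocycle over $f^{-1}$. So there is
$L=L(\A)>0$ such that for all $y,z\in X$ and $n\in\Z$,
\begin{equation}\label{crude}
\|\A^n_y\|\le e^{L|n|}\quad\text{and}\quad
\|\A^n_y-\A^n_z\|\le e^{L|n|}\dist(y,z)^\a .
\end{equation}

\subsection{Closing lemma and closing sequences}
We use Katok's lemma in its exponential form, which is also the starting point of \cite{KS17}.

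\begin{lemma}[Katok {\cite[Section 3]{Kt}}, {\cite[15.1.2]{BP}}]\label{closing}
There are a Borel set $\r$ with $\mu(\r)>0$ and a number $\g>0$ such that for every $\delta>0$
there is $\beta>0$ with the following property. If $k\in\N$, $x,x_k\in\r$, and
$\dist(x,x_k)<\beta$, then some hyperbolic periodic point $p=f^kp$ satisfies
\begin{equation}\label{shadow}
\dist(x_i,p_i)\le\delta\,e^{-\g\min\{i,\,k-i\}}\quad\text{for }0\le i\le k.
\end{equation}
\end{lemma}

Here $\r$ is a Pesin set of $Df$. If all exponents of $Df$ have the same sign, then $\mu$ is
carried by a hyperbolic periodic orbit \cite[15.4.2]{BP}, and the lemma holds with $\r$ equal
to this orbit and $p=x$. We fix $\r$ and $\g$.

\begin{definition}
A {\em closing sequence} for a set $G\subset X$ consists of a point $x\in G$, an infinite set of
times $k\in\N$ with $x_k\in G$, and hyperbolic periodic points $p=p(k)=f^kp$ that satisfy
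\eqref{shadow} with $\delta=\delta_k\to0$.
\end{definition}

{\em Every Borel set $G$ with $\mu(G\cap\r)>0$ has a closing sequence.} Indeed, apply Poincar\'e
recurrence to the intersections of $G\cap\r$ with the members of a countable base of $X$. This
gives a point $x\in G\cap\r$ whose forward orbit visits $G\cap\r\cap U$ infinitely often for
every neighborhood $U$ of $x$. Now use Lemma \ref{closing} with $\delta=1,1/2,1/3,\dots$

Limits in $k$ are always taken along the times of a closing sequence. Note that $p\to x$.

\section{Proof of Theorem \ref{fin}}\label{Sfin}

Suppose first that $\chi=\min_l|\la_l|$ is positive. Put $T=\max\{1,L/(\a\g)\}$. For $N\in\N$,
let $G_N$ be the set of points $z\in X$ such that
\begin{equation}\label{four}
\|\A^n_{z_i}w\|+\|\A^{-n}_{z_i}w\|\ge4\|w\|
\quad\text{whenever }n\ge N,\ \ |i|\le Tn,\ \ w\in\R^d.
\end{equation}
These sets are closed and increase with $N$.

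\begin{lemma}\label{growth}
Every $z\in\La$ lies in some $G_N$. Hence $\mu(G_N)\to1$.
\end{lemma}

\begin{proof}
Take the basis $e_1,\dots,e_d$ from \eqref{MET} at $z$. Let $Q_j$ be the matrix with columns
$e^{-\la_lj}\A^j_ze_l$, and let $D=\operatorname{diag}(e^{\la_1},\dots,e^{\la_d})$. Then
\begin{equation}\label{diag}
\A^n_{z_i}=Q_{i+n}D^nQ_i^{-1}\quad\text{for all }i,n\in\Z.
\end{equation}
By \eqref{MET}, both $\|Q_j\|$ and $|\det Q_j|$ are $e^{o(|j|)}$. By Cramer's rule, so is
$\|Q_j^{-1}\|$. Therefore
$$
C_n=\max\{\|Q_j\|,\|Q_j^{-1}\|:\ |j|\le(T+1)n\}=e^{o(n)}.
$$
For $n\in\N$, each coordinate of a vector $u$ is multiplied by at least $e^{\chi n}$ under one of
$D^{n}$ and $D^{-n}$. So $\|D^nu\|+\|D^{-n}u\|\ge e^{\chi n}\|u\|$. By \eqref{diag}, for
$|i|\le Tn$ the left side of \eqref{four} is at least $C_n^{-2}e^{\chi n}\|w\|$, and
$C_n^{-2}e^{\chi n}\ge4$ for all large $n$.
\end{proof}

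\begin{proposition}\label{count}
Take a closing sequence for $G_N\cap\La$. For all large $k$, the cocycle $\A$ has at most as many
negative exponents at $p$ as it has with respect to $\mu$. The same holds for positive exponents.
\end{proposition}

\begin{proof}
We consider only $k$ so large that $e^{LN}\delta_k^\a\le1/2$.
\vskip.1cm

\noindent{\bf Growth along the periodic orbit.} We claim that for each integer $j$ with $|j|\ge N$
there is $n$ with $1\le n\le|j|$ such that
\begin{equation}\label{three}
\|\A^n_{p_j}w\|+\|\A^{-n}_{p_j}w\|\ge3\|w\|\quad\text{for all }w\in\R^d.
\end{equation}
Choose $i\equiv j \pmod k$ of least absolute value, so that $p_i=p_j$ and $|i|\le\min\{|j|,k/2\}$.
Let $z=x$ if $i\ge0$, and $z=x_k$ if $i<0$. In both cases $z\in G_N$, and \eqref{shadow} gives
$\dist(p_i,z_i)\le\delta_ke^{-\g|i|}$. The integer $n=\max\{N,\lceil|i|/T\rceil\}$ satisfies
$$
N\le n\le|j|,\qquad|i|\le Tn,\qquad Ln\le LN+\a\g|i|.
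$$
So \eqref{four} applies at $z_i$, while \eqref{crude} gives
$$
\|\A^{\pm n}_{p_i}-\A^{\pm n}_{z_i}\|\le e^{Ln}\delta_k^\a e^{-\a\g|i|}\le e^{LN}\delta_k^\a\le1/2.
$$
This proves \eqref{three}.
\vskip.1cm

\noindent{\bf The maximum principle.} Let $E^s_p\subset\R^d$ be the stable subspace of the matrix
$\A^k_p$. Its dimension is the number of negative exponents at $p$. For $0\ne v\in E^s_p$ the
vectors $v_j=\A^j_pv$ tend to $0$ as $j\to+\infty$, so $\max_{j\ge0}\|v_j\|$ is attained at
some $j$. If $j\ge N$, take $n\le j$ from \eqref{three}. Then
$$
3\|v_j\|\le\|v_{j+n}\|+\|v_{j-n}\|\le2\|v_j\|,
$$
which is impossible. Thus the maximum is attained before time $N$, and
\begin{equation}\label{bounded}
\|\A^j_pv\|\le e^{LN}\|v\|\quad\text{for all }v\in E^s_p\text{ and }j\ge0.
\end{equation}

\noindent{\bf Counting dimensions.} Let $E^u_x$ be the span of the basis vectors $e_l$ at $x$ with
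$\la_l>0$. By \eqref{diag}, every non-zero vector of $E^u_x$ has an unbounded forward orbit.
Suppose that $\dim E^s_p>d-\dim E^u_x$ for infinitely many $k$. For these $k$ choose unit vectors
in $E^s_p\cap E^u_x$, and let $v\in E^u_x$ be a limit point of them. Since $p\to x$, we can pass
to the limit in \eqref{bounded} for each fixed $j$. We get $\|\A^j_xv\|\le e^{LN}$ for all
$j\ge0$, a contradiction. Hence $\dim E^s_p\le d-\dim E^u_x$ for large $k$, which is the first
assertion.

Since \eqref{three} is symmetric in time, the last two steps also work for $j\le0$, with stable and
unstable subspaces exchanged. This gives the second assertion.
\end{proof}

Now let $\A$ have arbitrary exponents. Choose $0<\eta<\e$ so that none of the numbers
$r=\la_l\pm\eta$ is an exponent of $\A$. Multiplying the generator by $e^{-r}$ subtracts $r$ from
all exponents, both for $\mu$ and at periodic points. So the above applies to each of these
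finitely many rescaled cocycles. Let $G$ be the intersection of $\La$ with their sets $G_N$.
By Lemma \ref{growth}, $\mu(G\cap\r)>0$ for large $N$, and so $G$ has a closing sequence.

By Proposition \ref{count}, for all large $k$ and every $l$, at most $l-1$ exponents at $p$ are
smaller than $\la_l-\eta$, and at most $d-l$ are larger than $\la_l+\eta$. That is,
$|\la^{(p)}_l-\la_l|\le\eta<\e$. \qed

\section{Proof of Theorem \ref{inf}}\label{Sinf}

\begin{proposition}\label{norm}
There is a set $G$ of full measure such that $k^{-1}\log\|\A^k_p\|\to\la_+$ along every closing
sequence for $G$.
\end{proposition}

\begin{proof}
After multiplying the generator by $e^{-\la_+}$ we may assume that $\la_+=0$. The functions
$\phi_N(z)=N^{-1}\log\|\A^N_z\|$ are continuous, satisfy $|\phi_N|\le L$, and tend to $0$ almost
everywhere. Hence $\int\phi_N\,d\mu\to0$. Let $G$ be the set of points $x$ at which
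$\phi_N(x)\to0$ and the Birkhoff averages of each $\phi_N$ converge to its integral. Fix a closing
sequence for $G$.
\vskip.1cm

\noindent{\bf The upper estimate.} We show that
\begin{equation}\label{Mk}
M_k:=\max\left\{\|\A^{j-i}_{z_i}\|:\ 0\le i\le j\le k,\ \ z\in\{x,p\}\right\}=e^{o(k)}.
\end{equation}
Fix $N$. For each residue $s$ modulo $N$, cut the time interval $[i,j)$ into the blocks $[t,t+N)$
with $t\equiv s$ and $i\le t\le j-N$, and fewer than $2N$ single steps. Use submultiplicativity of
the norm and average over $s$. This gives the standard bound
$$
\log\|\A^{j-i}_{z_i}\|\le\sum_{t=i}^{j-N}\phi_N(z_t)+2LN\le\sum_{t=i}^{j-1}\phi_N(z_t)+3LN.
$$
For $z=x$, the last sum is a difference of two Birkhoff sums starting at $x$. So it equals
$(j-i)\int\phi_N\,d\mu+o(k)$, uniformly in $0\le i\le j\le k$. The same is true for $z=p$, because
$\phi_N$ is uniformly continuous and $\dist(x_t,p_t)\le\delta_k\to0$. Thus
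$\limsup k^{-1}\log M_k\le|\int\phi_N\,d\mu|$ for every $N$. As $M_k\ge1$, this proves \eqref{Mk}.
In particular, $\limsup k^{-1}\log\|\A^k_p\|\le0$.
\vskip.1cm

\noindent{\bf The lower estimate.} Fix $0<\sigma<1/2$, and for large $k$ let
$m=\lceil\sigma k\rceil$ and $n=k-2m$. We compare the two orbits on the middle interval
$[m,k-m]$. For the orbit of $x$,
$$
\|\A^n_{x_m}\|\ge M_k^{-2}\,\|\A^k_x\|=e^{o(k)}.
$$
On this interval $\dist(x_t,p_t)\le\delta_ke^{-\g m}$, so \eqref{tel}, \eqref{crude} and \eqref{Mk} give
$$
\|\A^n_{x_m}-\A^n_{p_m}\|\le k\,M_k^2\,e^L\delta_k^\a\,e^{-\a\g m}\le e^{-\a\g\sigma k+o(k)}.
$$
Therefore $\|\A^n_{p_m}\|\ge e^{-o(k)}$. Since $\A^n_{p_m}=\A^{-m}_{p}\,\A^k_p\,\A^{-m}_{p_m}$,
we obtain
$$
\|\A^k_p\|\ge e^{-2Lm}\,\|\A^n_{p_m}\|\ge e^{-2L\sigma k-o(k)}.
$$
As $\sigma$ is arbitrary, $\liminf k^{-1}\log\|\A^k_p\|\ge0$.
\end{proof}

The adjoint operators $\mathcal B_x=((\A_x)^{-1})^*$ generate a H\"older $GL(V^*)$-valued cocycle
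over $f$ with $\|\mathcal B^n_x\|=\|(\A^n_x)^{-1}\|$. Its upper exponent is $-\la_-$. Apply
Proposition \ref{norm} to $\A$ and to $\mathcal B$, and take a closing sequence for the
intersection of the two sets of full measure. Both inequalities of Theorem \ref{inf} hold for all
large $k$ in this sequence. \qed
\vskip.2cm

\noindent{\bf Several cocycles and non-trivial bundles.} Each proof works for every closing
sequence for a set $G$ whose measure can be made arbitrarily close to $1$. Intersecting finitely
many such sets gives the first claim of Remark \ref{ext}.

On a H\"older bundle, identify the fibers at nearby points as in \cite[Section 2.2]{KS13}, and let
$I_t$ denote the identification of the fiber at $z_t$ with the fiber at $y_t$. Then \eqref{tel} becomes
$$
\A^n_yI_0-I_n\A^n_z=\sum_{t=0}^{n-1}\A^{n-t-1}_{y_{t+1}}\,(\A_{y_t}I_t-I_{t+1}\A_{z_t})\,\A^t_z,
$$
and the middle factor has norm $O(\dist(y_t,z_t)^\a)$. We compared only orbit segments whose
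distance tends to $0$ uniformly as $k\to\infty$. Along them the $I_t$ are defined and
$\|I_t^{\pm1}\|\to1$ uniformly, so \eqref{three} and the estimates of this section persist for
large $k$. In Lemma \ref{growth} one writes the matrices in orthonormal bases of the fibers along
the orbit. The rest is unchanged.

\end{document}
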